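\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\x}{\times}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\LL}{\mathbf{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}

\title[Resonances and horocycle flows]{Resonances and horocycle invariant distributions in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

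\begin{document}

\begin{abstract}
On a convex co-compact hyperbolic manifold of any dimension, we prove that the Ruelle resonant states of the first band span a dense subspace of the horospherically invariant distributions carried by the outgoing tail. For surfaces and Gevrey observables, we show that they are the only obstructions to the cohomological equation of the horocycle flow, and we expand horocycle integrals over the resonances.
\end{abstract}

\maketitle

\section{Introduction}

On a hyperbolic surface of finite area, Flaminio and Forni \cite{FlFo} classified the distributions invariant under the horocycle flow. They showed that these distributions are spanned by generalized eigenvectors of the geodesic flow, that they are the only obstructions to solving the cohomological equation, and that they govern the growth of horocycle integrals. For compact surfaces, Bufetov and Forni \cite{BuFo} refined the last statement into an expansion in H\"older cocycles. Both works rest on the decomposition of $L^2$ into irreducible unitary representations.

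In infinite volume the invariant \emph{measures} were classified by Burger \cite{Bu} and Roblin \cite{Ro}, and equidistribution towards the Burger--Roblin measure has been made effective \cite{Ed,TaWa}. For convex co-compact surfaces, Guillarmou, Hilgert and Weich \cite{GHW} described the invariant distributions which are in addition generalized eigenvectors of the geodesic flow: they correspond to the resonant states of the Laplacian, except at the non-positive integers, where they correspond to holomorphic differentials. The associated distributions on the limit set had been studied by Bunke and Olbrich \cite{BuOl}. These results leave open whether the resonant states account for all invariant distributions. Unitary representations give no direct answer, since most resonances lie outside the $L^2$ spectrum, and the problem becomes a completeness question for a non-selfadjoint operator. In this article we answer it in every dimension, and we draw the consequences for the horocycle flow of surfaces.

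Let $M=\Gamma\backslash\hh^{n+1}$ be a non-compact convex co-compact hyperbolic manifold with $\Gamma$ non-elementary. We write $\Lambda$ for the limit set, $\delta\in(0,n)$ for its Hausdorff dimension, and $X$ for the generator of the geodesic flow $\varphi_t$ on $SM$. The \emph{outgoing tail} $\Lambda_+\subset SM$ is the set of vectors whose orbit stays bounded in the past. It is a union of unstable horospheres, and it is the support of the Burger--Roblin measure. Using the Liouville measure to view distributions as generalized functions, we set
\[
\mc I:=\{D\in\mc D'(SM);\ \supp D\subset\Lambda_+,\ D\text{ is constant along unstable horospheres}\},
\]
\[
\mc I(s):=\{D\in\mc I;\ (X+s-n)^JD=0\text{ for some }J\in\nn\},\qquad s\in\cc .
\]
By ellipticity, the wave-front set of an element of $\mc I(s)$ annihilates both $X$ and the unstable bundle. The characterization of resonant states in \cite{DyGu} then shows that $\mc I(s)$ is the finite dimensional space of horospherically invariant generalized Ruelle resonant states at $s-n$. These states form the \emph{first band} \cite{DFG}, and we call $s$ a \emph{resonance} if $\mc I(s)\neq0$. When $n=1$ and $s\notin-\nn_0$, integration over the fibers of $SM$ identifies $\mc I(s)$ with the generalized resonant states of $(\Delta_M-s(1-s))^{-1}$ \cite[Theorem 1.2]{GHW}; see \cite{Ha} for $n\geq2$.

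For $\kappa>1$, let $\mc G^\kappa\subset C_c^\infty(SM)$ be the dense subspace of functions of Gevrey class $\kappa$, i.e. those satisfying $|\pl^\alpha f|\leq C^{|\alpha|+1}(\alpha!)^\kappa$ locally in analytic charts. Our first result is the classification of invariant distributions.

\begin{theo}\label{thm1}
There are linear projections $\mc I\to\mc I(s)$, $D\mapsto D_s$, with the following properties. Let $D\in\mc I$, and let $m$ be the order of $D$ on a certain relatively compact open set which depends only on $M$. Then\\
1) $D_s=0$ for $\Re s<-m$, and $D$ belongs to the weak closure of the span of the $X^pD_s$, $p\in\nn_0$, $s\in\cc$. In particular $\bigoplus_s\mc I(s)$ is weakly dense in $\mc I$.\\
2) If $\delta<1$ and $1<\kappa<1/\delta$, there is a sequence $y_j\to\infty$, depending only on $M$ and $m$, such that
\[
\cjg D,f\cjd=\lim_{j\to\infty}\sum_{|\Im s|<y_j}\cjg D_s,f\cjd,\qquad\forall f\in\mc G^\kappa .
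\]
\end{theo}

Part 2) applies to all surfaces. Combined with \cite{GHW}, it says that every element of $\mc I$ is a series of lifted quantum resonant states plus a finite sum of lifted holomorphic differentials.

Now let $n=1$. We denote by $h_t$ the unstable horocycle flow, by $U_-$ its generator, and by $d(x)$ the distance from the base point of $x\in SM$ to the convex core. The second result solves the cohomological equation and gives the exact exponent of growth of horocycle integrals.

\begin{theo}\label{thm2}
Let $M$ be a surface, $1<\kappa<1/\delta$, $f\in\mc G^\kappa$ and $a\in\rr$. Consider the condition
\begin{equation}\label{obstr}
\cjg D,f\cjd=0\quad\text{for all }D\in\mc I(s)\text{ and all }s\text{ with }\Re s>a .
\end{equation}
1) If $a<0$, then \eqref{obstr} holds if and only if there is a continuous function $u$ on $\Lambda_+$ such that $U_-u=f$ on $\Lambda_+$ and $u=\mc O(e^{(a+\eps)d})$ for all $\eps>0$. In that case, for each integer $q<|a|$, $u$ is the restriction of a function in $C^q(SM)$.\\
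2) If $a\geq0$, then \eqref{obstr} holds if and only if, for all $\eps>0$,
\[
\sup_{x\in\Lambda_+}\Big|\int_0^Tf(h_tx)\,dt\Big|=\mc O(T^{a+\eps}),\qquad T\geq1 .
\]
\end{theo}

When the obstructions do not vanish, each resonance with positive real part contributes a cocycle to the horocycle integrals.

\begin{theo}\label{thm3}
Let $M$ be a surface. For each resonance $s$ with $\Re s>0$ and each $f\in C_c^\infty(SM)$, there is a continuous function $\beta_s^f$ on $\Lambda_+\x[0,\infty)$, linear in $f$ and zero if $\mc I(s)$ annihilates $f$, such that\\
1) $\beta_s^f(x,T+T')=\beta_s^f(x,T)+\beta_s^f(h_Tx,T')$ and $\beta^f_s(\varphi_tx,e^tT)=e^t\beta_s^{f\circ\varphi_t}(x,T)$. Moreover $|\beta_s^f(x,T)|\leq CT^{\Re s}(1+|\log T|)^{J}$ for some $C,J$ and all $T>0$.\\
2) Let $1<\kappa<1/\delta$ and $a,\eps>0$. There are a sequence $y_j\to\infty$ and a set $\mc R$ of resonances in $\{\Re s>a\}$, containing all those in $\{\Re s\geq a+\eps\}$, such that for $f\in\mc G^\kappa$
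\[
\int_0^Tf(h_tx)\,dt=\lim_{j\to\infty}\sum_{s\in\mc R,\ |\Im s|<y_j}\beta_s^f(x,T)+\mc O(T^{a+\eps})
\]
uniformly in $x\in\Lambda_+$ and $T\geq1$.
\end{theo}

If there is no Jordan block at $s$, the scaling relation reads $\beta_s^f(\varphi_tx,e^tT)=e^{st}\beta_s^f(x,T)$. For $\delta<1/2$ there are infinitely many resonances in $\Re s>0$ \cite{JaNa}, so the sum is infinite when $a+\eps$ is small. The results require no spectral gap, no separation of the resonances and no lower bound on $\delta$.

They do fall short of the finite area theory in one respect: only the density statement is proved for all smooth test functions. We do not know whether the Gevrey assumption can be removed from Theorem \ref{thm1}, 2) and Theorems \ref{thm2} and \ref{thm3}. Our argument would need polynomial resolvent bounds in wide strips for that purpose.

Let us describe the proofs. An element of $\mc I$ is a $\Gamma$-invariant distribution $\nu$ on the space of horospheres, supported in $\Lambda\x\rr$, and the geodesic flow acts by translations of $\rr$. We cut $\nu$ in two halves and take Laplace transforms, as one does with the Carleman transform of a mean-periodic function \cite{Ka}. Invariance under $\Gamma$ plays two roles. It bounds the growth of one half of $\nu$ in terms of the order $m$, which makes its transform holomorphic and polynomially bounded for $\Re s<-m$. It also expresses this transform through the resolvent of a transfer operator, which continues it to the right with poles at resonances. In between we have the bound $\exp(C|\Im s|^\delta)$, a version for jets along $\Lambda$ of the determinant estimate of Guillop\'e, Lin and Zworski \cite{GLZ}. This suffices for the Phragm\'en--Lindel\"of principle, and for $\delta<1$ it is beaten by the Fourier decay of Gevrey functions. The use of transfer operators to study parabolic flows goes back to \cite{GiLi}; see also \cite{FGL,AdBa} for compact phase spaces.

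\section{Horospheres and the limit set}

\subsection{Coordinates}
We use the upper half-space model and assume $\infty\notin\Lambda$, so that $\Lambda$ is a compact subset of $\rr^n$. For a unit vector with base point $z$ and backward endpoint $\xi\in\rr^n$, define $w\in\rr^n$, $\tau\in\rr$ and $v\in\rr^n$ by
\[
\frac{z-\xi}{|z-\xi|^2}=(w,e^\tau),\qquad v:=e^{-\tau}w .
\]
Then $(\xi,\tau,w)$ are analytic coordinates on $S\hh^{n+1}$ near the lift $\{\xi\in\Lambda\}$ of $\Lambda_+$, and
\[
\varphi_t(\xi,\tau,w)=(\xi,\tau-t,w).
\]
The unstable horospheres are the level sets of $(\xi,\tau)$, and $v$ is an isometric coordinate on each of them. The Liouville measure is a constant multiple of $e^{n\tau}d\xi\, d\tau\, dv$. An isometry $\gamma$ acts on the space of horospheres by
\[
\gamma(\xi,\tau)=(\gamma\xi,\tau-\log|d\gamma(\xi)|).
\]
It acts on $v$ by Euclidean isometries, and on $w$ by affine maps which depend only on $\xi$. For $n=1$ we fix the sign of $w$ so that $U_-=\pl_v$.

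For a function $g$ on $S\hh^{n+1}$ we set
\[
\Per g:=\sum_{\gamma\in\Gamma}g\circ\gamma,\qquad Rg(\xi,\tau):=\int_{\rr^n}g\,dv ,
\]
and we view $\Per g$ as a function on $SM$. Each $f\in C_c^\infty(SM)$ equals $\Per f_0$ with $f_0=\chi\tilde f$. Here $\tilde f$ is the lift of $f$, and $\chi\in C_c^\infty(\hh^{n+1})$ satisfies $\sum_\gamma\chi\circ\gamma=1$ above $\supp f$. Throughout, $F\in C_c^\infty(\rr^n\x\rr)$ denotes the product of $Rf_0$ with a cutoff in $\xi$ equal to $1$ near $\Lambda$, and
\[
\hat F(s):=\int_\rr e^{s\tau}F(\cdot,\tau)\,d\tau,\qquad F(\cdot,\tau)=\frac1{2\pi i}\int_{\Re s=\sigma}e^{-s\tau}\hat F(s)\,ds .
\]
In vertical strips, $\hat F(s)$ decays faster than any power of $|s|$ in each $C^k$. If $f\in\mc G^\kappa$ we take all cutoffs of Gevrey class $\kappa$. Then $F$ is of class $\kappa$, and in vertical strips
\begin{equation}\label{gevrey}
\|\hat F(s)\|_{C^k}\leq Ce^{-c|\Im s|^{1/\kappa}}.
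\end{equation}

\subsection{Invariant distributions}
The lift of $D\in\mc I$ does not depend on $v$. Hence the formula $\cjg D,f\cjd=\nu(F)$ identifies $\mc I$ with the space of distributions $\nu$ on $\rr^n\x\rr$ such that
\begin{equation}\label{inv}
\supp\nu\subset\Lambda\x\rr,\qquad\nu(F\circ\gamma)=\nu(F)\quad\forall\gamma\in\Gamma .
\end{equation}
Only the germ of $F$ along $\Lambda\x\rr$ matters here, so the poles of $\gamma$ play no role. Since $R(Xg)=-(\pl_\tau+n)Rg$, we have
\begin{equation}\label{Xaction}
\cjg(X+s_0-n)D,f\cjd=\nu((\pl_\tau+s_0)F),\qquad\widehat{(\pl_\tau+s_0)F}(s)=(s_0-s)\hat F(s).
\end{equation}

\begin{lemm}\label{growth}
There is $C_0>0$, depending only on $\Gamma$, such that the following holds. If $\nu$ satisfies \eqref{inv} and has order at most $m$ in $\{|\tau|<C_0\}$, then for $N\geq0$ and $F$ supported in $\{|\tau+N|\leq1\}$,
\[
|\nu(F)|\leq Ce^{mN}\|F\|_{C^m}.
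\]
\end{lemm}
\begin{proof}
Fix $\gamma\in\Gamma\setminus\{1\}$, with translation length $\ell$. Using a fixed partition of unity in $\xi$, and replacing $\gamma$ by $\gamma^{-1}$ for one of the two pieces, we may assume that $F$ is supported close to $\Lambda\x\rr$ and away from the repelling fixed point of $\gamma$. Let $p=\lfloor N/\ell\rfloor$. As $\gamma$ is conjugate to a similarity, we have $|d\gamma^p|\asymp e^{-N}$ on the support of $F$. On the image of this support, the derivatives of order $q\geq1$ of $\gamma^{-p}$ and of $\log|d\gamma^{-p}|$ are $\mc O(e^{qN})$. Thus $F\circ\gamma^{-p}$ is supported in a fixed bounded range of $\tau$ and has $C^m$ norm $\mc O(e^{mN})\|F\|_{C^m}$. We conclude from $\nu(F)=\nu(F\circ\gamma^{-p})$.
\end{proof}

\subsection{Transfer operators}\label{sec:transfer}
Let $\gamma_1,\dots,\gamma_b\in\Gamma$, and let $\chi_j\in C_c^\infty(\rr^n;[0,1])$ be supported close to $\Lambda$ with $\sum_j\chi_j=1$ near $\Lambda$. We define operators on functions of $(\xi,\tau)$ and on functions of $\xi$ by
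\[
\LL F:=\sum_j(\chi_jF)\circ\gamma_j,\qquad L_s\phi:=\sum_j|d\gamma_j|^s\,(\chi_j\phi)\circ\gamma_j .
\]
Then $\widehat{\LL F}(s)=L_s\hat F(s)$ and $\LL(e^{-s\tau}\phi)=e^{-s\tau}L_s\phi$, and \eqref{inv} implies $\nu\circ\LL=\nu$. The iterates are sums over words $\mathbf j=(j_1,\dots,j_N)$:
\[
L_s^N\phi=\sum_{\mathbf j}\chi_{\mathbf j}\,|d\gamma_{\mathbf j}|^s\,\phi\circ\gamma_{\mathbf j},\qquad
\gamma_{\mathbf j}:=\gamma_{j_1}\cdots\gamma_{j_N},\quad
\chi_{\mathbf j}:=\prod_{i=1}^N\chi_{j_i}\circ\gamma_{j_i}\cdots\gamma_{j_N}.
\]
We require that, for some $\theta<1$,
\begin{equation}\label{contr}
|d\gamma_{\mathbf j}|\leq C\theta^N\quad\text{on }\supp\chi_{\mathbf j}.
\end{equation}
Such data exist. Indeed each point of $\Lambda$ is a conical limit point, so it has a neighbourhood on which some $\gamma^{-1}$ expands by a factor at least $2$, and $\Lambda$ is compact.

The chain rule and \eqref{contr} give $\nabla\log|d\gamma_{\mathbf j}|=\mc O(1)$ on $\supp\chi_{\mathbf j}$. Since $|d\gamma(\xi)|$ is proportional to $|\xi-\gamma^{-1}\infty|^{-2}$, the pole of $\gamma_{\mathbf j}$ stays at a distance bounded below from $\supp\chi_{\mathbf j}$. On that set we therefore have, for all $|\alpha|\geq1$,
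\begin{equation}\label{distortion}
|\pl^\alpha\gamma_{\mathbf j}|\leq C_\alpha\theta^N,\qquad|\pl^\alpha\log|d\gamma_{\mathbf j}||+|\pl^\alpha\chi_{\mathbf j}|\leq C_\alpha .
\end{equation}

\section{The resolvent on jets along the limit set}

Let $\mc W^k$ be the quotient of $C_b^k(\rr^n)$ by the closed subspace of functions whose derivatives of order at most $k$ vanish on $\Lambda$. A distribution of order at most $k$ supported in $\Lambda$ is a bounded functional on $\mc W^k$ \cite[Theorem 2.3.3]{Ho}. The operator $L_s$ acts on $\mc W^k$ and is entire in $s$. We fix $\sigma_0>0$ with $b\theta^{\sigma_0}<1$; it may be increased at will.

\begin{prop}\label{resolvent}
Let $\rho\geq\sigma_0$ and let $k$ be large enough, depending on $\rho$. Then $(1-L_s)^{-1}:\mc W^k\to\mc W^k$ is meromorphic near the strip $\{|\Re s|\leq\rho\}$, and\\
1) for $\sigma_0\leq\Re s\leq\rho$ it equals $\sum_{N\geq0}L_s^N$ and has norm $\mc O(\cjg s\cjd^k)$;\\
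2) for each $\eta>0$ there is $C$ such that for all $y\in\rr$,
\[
\|(1-L_s)^{-1}\|\leq\exp(C\cjg y\cjd^\delta)
\]
in the rectangle $\{|\Re s|\leq\rho,\ |\Im s-y|\leq2\}$, outside a union of discs whose radii have sum at most $\eta$.
\end{prop}
\begin{proof}
Put $\omega=1+|y|$ and $\|\phi\|_{k,\omega}=\max_{p\leq k}\omega^{-p}\|\phi\|_{C^p}$. We give $\mc W^k$ the corresponding quotient norm, which differs from the usual one by a factor at most $\omega^k$. Let $\Omega$ be the disc of center $s_1=\sigma_0+iy$ and radius $6(2\rho+2)$. The constants below do not depend on $y$.

For $s\in\Omega$ we have $|s|\leq C\omega$, so by \eqref{distortion} each derivative falling on $\chi_{\mathbf j}|d\gamma_{\mathbf j}|^s$ costs $\mc O(\omega)$. The derivatives of $\phi\circ\gamma_{\mathbf j}$ of order $q$ are $\mc O(\sum_{p\leq q}\theta^{Np}\|\phi\|_{C^p})$. Hence
\begin{equation}\label{LY}
\|L_s^N\phi\|_{k,\omega}\leq C_kA^N\max_{p\leq k}\,(\theta^N/\omega)^p\|\phi\|_{C^p},
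\end{equation}
where $A$ does not depend on $k$ or $N$. If $\Re s\geq\sigma_0$ we can take $A=b\theta^{\sigma_0}<1$, which proves 1).

Set $h=\theta^N/\omega$. Take a smooth partition of unity $(\psi_l)$ of $\rr^n$ adapted to a grid of mesh $h$. Choose points $x_l\in\supp\psi_l$, with $x_l\in\Lambda$ whenever $\supp\psi_l$ meets $\Lambda$. Let $\Pi\phi$ be the sum over $l$ of $\psi_l$ times the Taylor polynomial of degree $k-1$ of $\phi$ at $x_l$. Then
\[
\|\phi-\Pi\phi\|_{C^p}\leq C_kh^{k-p}\|\phi\|_{C^k},\qquad p\leq k .
\]
By the choice of the $x_l$, the operator $\Pi$ descends to $\mc W^k$, where only the $\psi_l$ whose support meets $\Lambda$ contribute. The Patterson--Sullivan measure is $\delta$-regular \cite{Su}, so there are $\mc O(h^{-\delta})$ of them. From \eqref{LY} we get
\[
\|S(s)\|\leq C_k(A\theta^k)^N,\qquad S(s):=L_s^N(1-\Pi).
\]
Choose $k$ with $A\theta^k<1$. Then fix $N$, independent of $y$, such that $\|S(s)\|\leq1/8$ on $\Omega$ and $\|L_{s_1}^N\|\leq1/8$. We have
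\[
1-L_s^N=(1-S(s))(1-K(s)),\qquad K(s):=(1-S(s))^{-1}L_s^N\Pi .
\]
The rank of $K(s)$ is at most some integer $r\leq C\omega^\delta$, and $\|K(s)\|\leq C$ on $\Omega$, while $\|K(s_1)\|\leq1/2$. The holomorphic function $\Delta(s)=\det(1-K(s))$ therefore satisfies $|\Delta|\leq C^r$ on $\Omega$ and $|\Delta(s_1)|\geq2^{-r}$.

If $\mu_1,\dots,\mu_r$ are the eigenvalues of $K=K(s)$ on its range, completed by zeros, the polynomial $Q(z)=z\prod(z-\mu_i)$ annihilates $K$ and $Q(1)=\Delta(s)$. Evaluating the polynomial $(Q(1)-Q(z))/(1-z)$ at $K$ gives $\|\Delta(s)(1-K)^{-1}\|\leq C^{r+1}$. It follows that
\[
(1-L_s)^{-1}=(1+L_s+\dots+L_s^{N-1})(1-K(s))^{-1}(1-S(s))^{-1}
\]
is meromorphic in $\Omega$, with norm at most $C^{r+1}/|\Delta(s)|$.

Finally we use the minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}: if $g$ is holomorphic in $|z|\leq2e\varrho$ and $g(0)=1$, then $\log|g|\geq-C_{\eta,\varrho}\log\max|g|$ in $|z|\leq\varrho$, outside discs whose radii have sum at most $\eta$. With $g(z)=\Delta(s_1+z)/\Delta(s_1)$ and $\varrho=2\rho+2$, this proves 2).
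\end{proof}

Taking $\eta$ small and using the symmetry under complex conjugation, we find heights $y_j\in(j-\frac14,j+\frac14)$, $j\geq1$, such that
\begin{equation}\label{heights}
\|(1-L_s)^{-1}\|\leq\exp(Cj^\delta)\qquad\text{for }|\Re s|\leq\rho,\ \Im s=\pm y_j .
\end{equation}

For $F\in C_c^\infty(\rr^n\x\rr)$ we define the Poincar\'e series
\[
G:=\sum_{N\geq0}\LL^NF,\qquad\hat G(s):=(1-L_s)^{-1}\hat F(s).
\]
By \eqref{contr}, the support of $\LL^NF$ moves to $\tau=-\infty$ as $N\to\infty$. So the sum is locally finite, $G$ vanishes for large $\tau$, and $(1-\LL)G=F$. By 1) of Proposition \ref{resolvent}, we have in $\mc W^k$
\begin{equation}\label{inversion}
G(\cdot,\tau)=\frac1{2\pi i}\int_{\Re s=\sigma_0}e^{-s\tau}\hat G(s)\,ds .
\end{equation}

\section{Invariant distributions and resonant states}\label{sec:synth}

For a compactly supported distribution $\mu$ on $\rr^n\x\rr$ with support in $\Lambda\x\rr$, we write $\hat\mu(s)\phi:=\mu(e^{-s\tau}\phi)$. For large $k$ this is an entire family of functionals on $\mc W^k$, polynomially bounded in vertical strips.

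\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{The meromorphic transform.} Let $\nu$ correspond to $D$. Fix $\Theta\in C^\infty(\rr)$ equal to $0$ for $\tau\leq0$ and to $1$ for $\tau\geq1$, and put
\[
\nu_-:=(1-\Theta)\nu,\qquad\mu(F):=\nu(\Theta(1-\LL)F)=\nu(\LL(\Theta F)-\Theta\LL F).
\]
The second expression for $\mu$ follows from $\nu\circ\LL=\nu$ and shows that $\mu$ has compact support. For $\gamma\in\Gamma$, the distribution
\[
\mu_\gamma(F):=\nu_-(F\circ\gamma-F)=\nu\big((\Theta\circ\gamma-\Theta)\,F\circ\gamma\big)
\]
also has compact support. We enlarge the constant $C_0$ of Lemma \ref{growth} so that $\mu$, and $\mu_\gamma$ for $\gamma$ in a finite generating set, involve $\nu$ only in $\{|\tau|<C_0-1\}$. The order of $\nu$ in $\{|\tau|<C_0\}$ is at most the order $m$ of $D$ on a fixed relatively compact open set. We take $\rho\geq\max(\sigma_0,m+2)$ and $k\geq m$ in Proposition \ref{resolvent}.

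By Lemma \ref{growth} and a partition of unity in $\tau$, the functional
\[
\hat\nu_-(s)\phi:=\nu_-(e^{-s\tau}\phi)
\]
on $\mc W^k$ is well defined and holomorphic for $\Re s<-m$, and it is polynomially bounded on vertical lines. We have $\nu_-\circ(1-\LL)=-\mu$. Applying this to $e^{-s\tau}\phi$, which is legitimate by the same lemma, gives $\hat\nu_-(s)(1-L_s)=-\hat\mu(s)$. Therefore
\begin{equation}\label{Psi}
\Psi(s):=\hat\mu(s)(1-L_s)^{-1}
\end{equation}
is a meromorphic continuation of $-\hat\nu_-(s)$. In particular it has no poles in $\Re s<-m$, and it has none in $\Re s\geq\sigma_0$ by Proposition \ref{resolvent}.

\textbf{The projections.} For $s_0\in\cc$, and $\rho>|\Re s_0|$, define
\[
\nu_{s_0}(F):=\Res_{s=s_0}\Psi(s)\hat F(s).
\]
This distribution is supported in $\Lambda\x\rr$. By uniqueness of the continuation, it is independent of $\rho$ and $k$, and it is linear in $\nu$. For a generator $\gamma$ we have
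\[
\Psi(s)\big(\widehat{F\circ\gamma}(s)-\hat F(s)\big)=-\hat\mu_\gamma(s)\hat F(s),
\]
first for $\Re s<-m$ and then by continuation. The right-hand side is entire, so $\nu_{s_0}$ satisfies \eqref{inv} and defines an element $D_{s_0}\in\mc I$. By \eqref{Xaction}, $D_{s_0}\in\mc I(s_0)$ and
\begin{equation}\label{moments}
\cjg X^pD_{s_0},f\cjd=\Res_{s=s_0}(n-s)^p\,\Psi(s)\hat F(s).
\end{equation}

Suppose that $D$ itself belongs to $\mc I(s_0)$. Then $(s_0-\pl_\tau)^J\nu=0$, so $\nu=\sum_{p<J}\omega_p\otimes\tau^pe^{s_0\tau}$ with $\omega_p$ supported in $\Lambda$. Integrating in $\tau$, we find that $-\hat\nu_-(s)$ equals $\sum_pp!\,(s-s_0)^{-p-1}\omega_p$ plus an entire function. Thus $\nu_{s_0}(F)=\sum_p\omega_p(\pl_s^p\hat F(s_0))=\nu(F)$, and $D\mapsto D_{s_0}$ is a projection onto $\mc I(s_0)$.

\textbf{A contour formula.} As $(1-\LL)G=F$, we have $\nu(\Theta F)=\mu(G)$, and we compute $\mu(G)$ by \eqref{inversion}. We compute $\nu_-(F)$ by inverting the Laplace transform on $\Re s=-m-1$. The result is
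\begin{equation}\label{contour}
\cjg D,f\cjd=\frac1{2\pi i}\Big(\int_{\Re s=\sigma_0}-\int_{\Re s=-m-1}\Big)\Psi(s)\hat F(s)\,ds ,
\end{equation}
and on both lines the integrand decays faster than any power of $|s|$.

\textbf{Density.} Let $f\in C_c^\infty(SM)$ be annihilated by all the $X^pD_s$. By \eqref{moments}, $H(s):=\Psi(s)\hat F(s)$ is holomorphic in the strip $-m-1\leq\Re s\leq\sigma_0$. By \eqref{heights} it is $\mc O(\exp(Cj^\delta))$ on the segments $\Im s=\pm y_j$. Choose $c>0$ with $c|\Re s|\leq\pi/3$ in the strip, and apply the maximum principle to
\[
(s+m+2)^2H(s)\,e^{-\eps\cos(cs)}
\]
on the rectangles bounded by these segments. Letting $j\to\infty$ and then $\eps\to0$, we obtain $H(s)=\mc O(\cjg s\cjd^{-2})$ in the whole strip. The two integrals in \eqref{contour} are then equal, so $\cjg D,f\cjd=0$. Part 1) follows from the Hahn--Banach theorem.

\textbf{Convergence.} If $f\in\mc G^\kappa$ with $1/\kappa>\delta$, then by \eqref{gevrey} and \eqref{heights} the integrals of $\Psi\hat F$ over the segments $\Im s=\pm y_j$ tend to $0$. The residue theorem applied to \eqref{contour} gives part 2).
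\end{proof}

\section{The horocycle flow on surfaces}

\subsection{Schottky coding}
From now on $n=1$, so $\delta<1$ and $\Gamma$ is a Schottky group \cite[Chapter 15]{Bo}. This means that there are disjoint closed discs $B_1,\dots,B_b\subset\cc$ centered on $\rr$, a fixed point free involution $j\mapsto\bar j$ of the indices, and generators $\gamma_j=\gamma_{\bar j}^{-1}$ such that $\gamma_j$ maps the exterior of $B_{\bar j}$ onto the interior of $B_j$. The sets $\Lambda_j:=\Lambda\cap B_j$ lie in the interiors of the discs, and $\gamma_j(\Lambda\setminus\Lambda_{\bar j})=\Lambda_j$. The set $\Lambda$ has no isolated points.

In Section \ref{sec:transfer} we now take these generators, with $\chi_j$ equal to $1$ near $\Lambda_j$ and supported close to $\Lambda_j$. Then only reduced words contribute to $L_s^N$, and \eqref{contr} is the usual contraction property of Schottky groups. The advantage of this choice is that all the residues of $(1-L_s)^{-1}$ come from resonant states.

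\begin{lemm}\label{residues}
Let $s_0\in\cc$.\\
1) For each compactly supported distribution $\mu$ with support in $\Lambda\x\rr$, the functional $f\mapsto\Res_{s_0}\hat\mu(s)\hat G(s)$ is an element of $\mc I(s_0)$.\\
2) For $f\in C_c^\infty(SM)$ the following are equivalent: (a) $\mc I(s_0)$ annihilates $f$; (b) the scalar function $\hat G(s)(\xi)$ is holomorphic at $s_0$ for each $\xi\in\Lambda$; (c) $\hat G(s)$ is holomorphic at $s_0$ with values in $\mc W^k$, for all large $k$.
\end{lemm}
\begin{proof}
1) The distribution $\nu(F)=\Res_{s_0}\hat\mu(s)(1-L_s)^{-1}\hat F(s)$ is supported in $\Lambda\x\rr$ and satisfies $\nu\circ\LL=\nu$. If $F$ is supported close to $\Lambda_j\x\rr$, then $\LL F=F\circ\gamma_j$ near $\Lambda\x\rr$, so $\nu(F\circ\gamma_j)=\nu(F)$. If $F$ is supported close to $(\Lambda\setminus\Lambda_j)\x\rr$, we get the same identity by applying the first case to $F\circ\gamma_j$ and the index $\bar j$. Thus \eqref{inv} holds, and \eqref{Xaction} shows that $\nu$ defines an element of $\mc I(s_0)$.

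2) Assume (a) and apply 1) with $\mu=\delta_\xi\otimes\delta_0^{(p)}$. We get $\Res_{s_0}s^p\hat G(s)(\xi)=0$ for all $p$, which is (b). If (b) holds, the polar coefficients of $\hat G$ at $s_0$ are represented by $C^k$ functions vanishing on $\Lambda$. Since $\Lambda\subset\rr$ has no isolated points, their derivatives up to order $k$ vanish on $\Lambda$ as well, which is (c). Finally, for $D\in\mc I(s_0)$ we have $\cjg D,f\cjd=\cjg D_{s_0},f\cjd=\Res_{s_0}\hat\mu(s)\hat G(s)$ with $\mu$ as in \eqref{Psi}. So (c) implies (a).
\end{proof}

\subsection{The Poincar\'e series}
For $(\xi,\tau)\in\Lambda\x\rr$ we set
\[
G_s(\xi,\tau):=\Res_{z=s}e^{-z\tau}\hat G(z)(\xi).
\]
This is $e^{-s\tau}$ times a polynomial in $\tau$ with coefficients continuous in $\xi$, and $(1-\LL)G_s=0$. By Lemma \ref{residues}, $G_s(\xi,\tau)$ is the value at $f$ of an element of $\mc I(s)$. In particular it does not depend on the lift $f_0$, and it vanishes if $\mc I(s)$ annihilates $f$.

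\begin{lemm}\label{expansion}
Let $1<\kappa<1/\delta$, $a\in\rr$ and $\eps>0$, with $a+\eps<\sigma_0$, and let $k$ be large. There are rectangles $Q_j=[a_j,\sigma_0]+i[y_j,y_{j+1}]$, $j\in\zz$, with $a<a_j<a+\eps$ and $y_{j}\to\pm\infty$ as $j\to\pm\infty$, such that for $f\in\mc G^\kappa$ we have on $\Lambda\x\rr$
\[
G=\sum_{j\in\zz}G^j+G^\flat,\qquad G^j:=\sum_{s\in Q_j}G_s .
\]
Here $|G^j|\leq c_j\max(e^{-a\tau},e^{-\sigma_0\tau})$ with $\sum c_j<\infty$, and for each $p$
\[
\|\pl_\tau^pG^\flat(\cdot,\tau)\|_{\mc W^k}\leq C_p\max(e^{-a\tau},e^{-(a+\eps)\tau}).
\]
If \eqref{obstr} holds, then $G=G^\flat$ in $\mc W^k$.
\end{lemm}
\begin{proof}
Apply Proposition \ref{resolvent} with $\rho>|a|$, $y=j$ and $\eta<\min(\eps,1)/10$. We can choose $y_j\in(j-\frac14,j+\frac14)$, with $y_{-j}=-y_j$ for $j\neq0$, and $a_j\in(a,a+\eps)$, so that the resolvent is $\mc O(\exp(C\cjg j\cjd^\delta))$ on the segment $\{\Im s=y_j,\ |\Re s|\leq\rho\}$ and on $a_j+i[y_j,y_{j+1}]$. By \eqref{gevrey}, $\hat G$ is $\mc O(\exp(-c|j|^{1/\kappa}))$ on these segments and on the rest of $\pl Q_j$. The line $\Re s=\sigma_0$ in \eqref{inversion} is the sum of the contours $\pl Q_j$ and of a staircase contained in $\{a<\Re s<a+\eps\}$. The integral over $\pl Q_j$ is $G^j$, and we let $G^\flat$ be the integral over the staircase. The bounds follow, and the last statement is a consequence of Lemma \ref{residues}, 2).
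\end{proof}

Conversely, the values of $G$ are horocycle integrals.

\begin{lemm}\label{arcs}
Let $f\in C_c^\infty(SM)$. There is $C$ such that for $\xi\in\Lambda$ and $\tau\leq-C$,
\[
G(\xi,\tau)=\int_0^Tf(h_tx)\,dt
\]
for some $x\in\Lambda_+$ and $T\leq Ce^{|\tau|}$ with $d(x)\geq|\tau|-C$ and $d(h_Tx)\geq|\tau|-C$.
\end{lemm}
\begin{proof}
Let $\xi\in\Lambda_i$. Let $\Gamma_i$ consist of the identity and the reduced words whose last letter is not $\bar i$. Then $G(\xi,\tau)=\sum_{\gamma\in\Gamma_i}F(\gamma(\xi,\tau))$ is the integral of $\tilde f\sum_{\gamma\in\Gamma_i}\chi\circ\gamma$ over the horocycle $(\xi,\tau)$. With finitely many exceptions, $\gamma^{-1}(\supp\chi)$ lies outside $B_i$ for $\gamma\in\Gamma_i$ and inside $B_i$ for $\gamma\notin\Gamma_i$. The horocycle is the circle $\Im z=e^\tau|z-\xi|^2$, and for $\tau\leq-C$ it misses the exceptional compact sets. So $G(\xi,\tau)$ is the integral of $\tilde f$ over the arc of the horocycle outside $B_i$.

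On this arc $|z-\xi|\geq c$, so $|v|\leq Ce^{|\tau|}$. Its endpoints lie on $\pl B_i$ and have imaginary part comparable to $e^\tau$. As $\pl B_i$ is disjoint from $\Lambda$, they are at distance at least $|\tau|-C$ from the convex hull of $\Lambda$.
\end{proof}

\subsection{From horocycles to the unit tangent bundle}
We now convert bounds on $G$ into statements on $SM$. Fix $\psi\in C_c^\infty(\rr)$ with integral $1$. We let $\LL$ act on functions on $S\hh^2$ by the same formula as before, so that $R\LL=\LL R$. For a function $H(\xi,\tau)$, put
\[
EH:=e^\tau\psi(w)H,\qquad PH:=\int_{-\infty}^v(\LL EH-E\LL H)\,dv' .
\]
Since $REH=H$, the integrand defining $PH$ has integral zero along each horocycle. Hence $EH$ and $PH$ are supported in $\{|w|\leq C_1\}$ for a fixed $C_1$, and
\begin{equation}\label{homotopy}
E(1-\LL)H=(1-\LL)EH+U_-PH .
\end{equation}
As $dv=e^{-\tau}dw$, the operator $P$ commutes with translations in $\tau$. In the coordinates $(\xi,\tau,w)$, the derivatives of $PH$ at height $\tau$ are bounded by those of $H$ at heights within a fixed distance of $\tau$.

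The set $\{\xi\in\Lambda,\ |w|\leq C_1,\ N\leq\tau\leq N+1\}$ is the image by $\varphi_{-N}$ of a fixed compact set. Thus it contains a bounded number of lifts of any given $x\in\Lambda_+$, and it contains none unless $|N|\geq d(x)-C$. Writing $\|H\|_N$ for the supremum of $|H|$ on $\Lambda\x[N,N+1]$, we obtain on $\Lambda_+$
\begin{equation}\label{count}
|\Per EH|\leq C\sum_{N\in\zz}e^N\|H\|_N,\qquad|\Per PH(x)|\leq C\sum_{|N|\geq d(x)-C}\|H\|_N .
\end{equation}
On $\Lambda_+$ we have $\Per\LL g=\Per g$. So if $H$ is continuous on $\Lambda\x\rr$, vanishes for large $\tau$ and satisfies $\sum_N\|H\|_N<\infty$, then \eqref{homotopy} gives
\begin{equation}\label{cobound}
\Per E(1-\LL)H=U_-\Per PH .
\end{equation}
Finally $R(f_0-EF)=0$ near $\Lambda\x\rr$. Integrating $f_0-EF$ in $v$, cutting off in $\xi$ and periodizing, we find $u_0\in C_c^\infty(SM)$ such that
\begin{equation}\label{u0}
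f=\Per EF+U_-u_0\qquad\text{on }\Lambda_+ .
\end{equation}

To treat functions which grow as $\tau\to-\infty$, we truncate. Let $\mc S$ be the space of continuous $H$ on $\Lambda\x\rr$ such that $\sum_{N\geq0}\|H\|_N<\infty$ and $(1-\LL)H=0$ for $\tau$ near $-\infty$. Put $\Theta_r(\tau):=\Theta(\tau+r)$. For $H\in\mc S$ and $r$ large, the function $H_r:=(1-\LL)((1-\Theta_r)H)$ is supported in $\{|\tau+r|\leq C\}$. We define
\[
\beta_H(x,T):=\int_0^T(\Per EH_r)(h_tx)\,dt+\Per P(\Theta_rH)(h_Tx)-\Per P(\Theta_rH)(x).
\]
This is independent of $r$ and of the cutoff $\Theta$, by \eqref{cobound} applied to the difference of two truncations of $H$. If $(1-\LL)H=0$ everywhere, any real $r$ is allowed. The function $\beta_H$ is continuous, linear in $H$, and an additive cocycle over $h_t$. By \eqref{count},
\begin{equation}\label{betabound}
|\beta_H(x,T)|\leq CTe^{-r}\sum_{|N+r|\leq C}\|H\|_N+C\sum_{N\geq-r-C}\|H\|_N .
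\end{equation}
For $H=G$ we have $(1-\LL)(\Theta_rG)=F-G_r$. Applying \eqref{cobound} to $\Theta_rG$ and using \eqref{u0}, we get
\begin{equation}\label{betaG}
\int_0^Tf(h_tx)\,dt=\beta_G(x,T)+u_0(h_Tx)-u_0(x).
\end{equation}

\subsection{The cohomological equation and horocycle integrals}

\begin{proof}[Proof of Theorem \ref{thm2}]
We increase $\sigma_0$ if necessary so that $\sigma_0>a+1$, and we consider $\eps\in(0,1)$.

\textbf{Necessity of \eqref{obstr}.} In either case, the assumption on $u$ or on the horocycle integrals, together with Lemma \ref{arcs}, gives $|G(\xi,\tau)|\leq C_\eps e^{-(a+\eps)\tau}$ for $\xi\in\Lambda$, $\tau\leq0$ and all small $\eps>0$. Since $G$ vanishes for large $\tau$, the integral $\int e^{s\tau}G(\xi,\tau)\,d\tau$ is holomorphic in $\Re s>a$. It coincides with $\hat G(s)(\xi)$ for $\Re s\geq\sigma_0$, so Lemma \ref{residues}, 2) gives \eqref{obstr}.

\textbf{Sufficiency, case $a<0$.} Take $\eps<|a|$. By Lemma \ref{expansion}, $\|G\|_N\leq Ce^{(a+\eps)|N|}$ for all $N$. So \eqref{cobound} applies to $G$, and with \eqref{u0} it shows that
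\[
u:=u_0+\Per PG
\]
is a continuous solution of $U_-u=f$ on $\Lambda_+$. This function does not depend on $\eps$, and \eqref{count} gives $u=\mc O(e^{(a+\eps)d})$.

Let $q<|a|$, and take $\eps<|a|-q$ and $k\geq q$. Whitney's theorem \cite[Theorem 2.3.6]{Ho} provides a bounded linear extension operator from $\mc W^k$ to $C^k$ functions supported in a fixed compact neighbourhood of $\Lambda$. Applying it to $G(\cdot,\tau)$, we get an extension $\tilde G$ which vanishes for large $\tau$ and whose $C^q$ norm near height $N$ is $\mc O(e^{(a+\eps)|N|})$. Using a partition of unity in $\tau$, write $P\tilde G=\sum_Ng_N\circ\varphi_N$, where the $g_N$ are supported in a fixed compact set and $\|g_N\|_{C^q}\leq Ce^{(a+\eps)|N|}$. Composition with $\varphi_N$ increases $C^q$ norms on $SM$ by a factor $\mc O(e^{q|N|})$. Hence
\[
\Per P\tilde G=\sum_N(\Per g_N)\circ\varphi_N
\]
converges in $C^q(SM)$, and its restriction to $\Lambda_+$ is $u-u_0$.

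\textbf{Sufficiency, case $a\geq0$.} Now Lemma \ref{expansion} gives $\|G\|_N\leq Ce^{(a+\eps)|N|}$ for $N\leq0$, and $\|G\|_N=0$ for large $N$. Taking $r=\log T+C$ in \eqref{betabound}, we obtain $\beta_G(x,T)=\mc O(T^{a+\eps})$, and we conclude with \eqref{betaG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $\Re s>0$ we have $G_s\in\mc S$, and we set $\beta_s^f:=\beta_{G_s}$. It is a continuous cocycle, linear in $f$, and zero if $\mc I(s)$ annihilates $f$. The bound in 1) is \eqref{betabound} with $r=\log T$.

For the scaling relation, write $H\circ\varphi_t:=H(\cdot,\cdot-t)$. We have $\varphi_th_T=h_{e^tT}\varphi_t$ and
\[
E(H\circ\varphi_t)=e^t(EH)\circ\varphi_t,\qquad P(H\circ\varphi_t)=(PH)\circ\varphi_t ,
\]
whence $\beta_H(\varphi_tx,e^tT)=\beta_{H\circ\varphi_t}(x,T)$. On the other hand $R(f_0\circ\varphi_t)=e^{-t}(Rf_0)\circ\varphi_t$, so replacing $f$ by $f\circ\varphi_t$ replaces $G_s$ by $e^{-t}G_s\circ\varphi_t$. This proves 1).

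For 2), take $\sigma_0>a+\eps$ and let $\mc R$ be the set of resonances in the rectangles $Q_j$ of Lemma \ref{expansion}. There are no resonances in $\Re s\geq\sigma_0$, by Section \ref{sec:synth}, so $\mc R$ has the stated properties. As $a>0$, the functions $G^j$ belong to $\mc S$. So does $G^\flat$, because $(1-\LL)G^\flat=F$. By \eqref{betabound}, for $T\geq1$,
\[
|\beta_{G^j}(x,T)|\leq Cc_jT^{\sigma_0},\qquad|\beta_{G^\flat}(x,T)|\leq CT^{a+\eps},
\]
and the same estimate justifies the termwise summation $\beta_G=\sum_j\beta_{G^j}+\beta_{G^\flat}$. Since $\beta_{G^j}=\sum_{s\in Q_j}\beta_s^f$ and $u_0$ is bounded, \eqref{betaG} is the required expansion.
\end{proof}

\end{document}
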